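\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\MF}{\mathcal{MF}_g(\mathfrak n)}
\newcommand{\Q}{Q_g(\mathfrak n)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Crossing leaves and meromorphic quadratic differentials]{Crossing leaves and meromorphic\\ quadratic differentials on punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dias, Gupta and Trnkova proved that a compatible pair of transverse measured foliations with pole-singularities is realized by a unique meromorphic quadratic differential. We give a short proof that uses neither the Gardiner-Masur theorem for closed surfaces nor the theorem of Au-Wan for the plane. We also show, by a finite construction, that transversality can be replaced by a necessary and sufficient condition on intersection numbers.
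\end{abstract}

\maketitle

\section{Introduction}

Away from its zeroes, a holomorphic quadratic differential equals $dz^2$ in suitable coordinates $z=x+iy$, and $|dy|$ and $|dx|$ define its horizontal and vertical measured foliations. Gardiner and Masur showed in \cite{GM} that on a closed surface this pair determines both the differential and the complex structure, and that the pairs which occur are those that fill the surface. The main theorem of Dias, Gupta and Trnkova in \cite{DGT} is an analogue for differentials with poles of order at least two. In this article we give a direct proof of their theorem.

Throughout, $S$ is an oriented surface of genus $g$ with $k\geq 1$ punctures, where $2-2g-k<0$, and $\mathfrak n=(n_1,\dots,n_k)$ with each $n_i\geq 2$. We write $\Q$ for the space of marked meromorphic quadratic differentials with poles of these orders, and $\MF$ for the corresponding space of classes of measured foliations. The definitions are recalled in \S2.

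\subsection*{Transverse pairs}
The two foliations of a differential are \emph{compatible}: their asymptotic directions and transverse measures at the poles satisfy three conditions (Definition \ref{compat}). They are also transverse away from their singularities. The converse is Theorem 1.2 of \cite{DGT}, with the hypotheses listed in \S2.2 of that paper:

\begin{thm}[Dias-Gupta-Trnkova]\label{main}
Let $\cH,\cV\in\MF$ be compatible and transverse. Then there is a unique $q\in\Q$ whose horizontal and vertical foliations are equivalent to $\cH$ and $\cV$ respectively.
\end{thm}

The proof in \cite{DGT} cuts $S$ into punctured disks, annuli and a compact core. It treats the disks using the realization theorem of Au-Wan \cite{AW} for infinite trees and a type criterion of Ahlfors, and the core using the Gardiner-Masur theorem on its double. It then adjusts angles and twists so that the pieces fit together.

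The proof in \S4 needs no such decomposition. The two transverse measures already define a flat metric on $S$. The conditions at the poles make this metric complete, and a complete flat end is a pole. The last fact is due to Huber \cite{Hub} and to MacLane and Voss (see \cite[Lemma 9.6]{Oss}); we include its short proof. For uniqueness, we identify a point of the universal cover with the two leaves through it, and show that the endpoints of two leaves decide whether they cross. For closed surfaces this point of view underlies the core of Culler-Levitt-Shalen and Guirardel (see \cite{Gui}).

\subsection*{Filling pairs}
Transversality cannot simply be dropped, since the conditions at the poles allow $\cH$ and $\cV$ to have homotopic closed leaves. However, one need not assume that transverse representatives exist, either near the poles or elsewhere. Let $i(F,\gamma)$ be the infimum of the transverse measures, for $F$, of loops freely homotopic to $\gamma$. We say that $\cH$ and $\cV$ \emph{fill} if there is a $\delta>0$ such that
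\begin{equation}\label{fill}
i(\cH,\gamma)+i(\cV,\gamma)\geq\delta\quad\text{for every homotopically non-trivial loop $\gamma$ in $S$.}
\end{equation}
This is a form of the condition of Gardiner-Masur.

\begin{thm}\label{second}
A compatible pair $\cH,\cV\in\MF$ is realized by some $q\in\Q$ if and only if it fills, and $q$ is then unique.
\end{thm}

The proof, in \S5, is not needed for Theorem \ref{main}. It extends Thurston's construction of a flat surface from two curve systems (see \cite[Expos\'e 13]{FLP}). To put the foliations in minimal position we sort their leaves by itinerary, a device that is familiar for closed curves from \cite{BS} and \cite{CL}. The closest earlier constructions collapse the complement of two geodesic laminations; see Casson-Bleiler \cite{CB} and the recent work of Sagman-\v Sari\'c \cite{SS}. The latter uses Moore's theorem and applies to arbitrary hyperbolic Riemann surfaces, but it concerns integrable differentials, which excludes the poles considered here. Our construction glues finitely many Euclidean pieces.

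\section{Preliminaries}

\subsection{Poles and measured foliations}
We recall the structure of a quadratic differential near a pole of order $n$ at $z=0$ (see \cite[\S7 and \S10]{Str}).

If $n>2$, the natural coordinate $\int\sqrt q$ is asymptotic to a multiple of $z^{1-n/2}$. Horizontal leaves tend to the pole along $n-2$ equally spaced \emph{asymptotic directions}, and vertical leaves along the directions midway between these. The pole has a neighborhood bounded by a polygon with $2(n-2)$ sides, alternately horizontal and vertical. This neighborhood consists of a Euclidean half-strip on each side and a quadrant at each corner. It is therefore also a union of horizontal half-strips and horizontal half-planes.

If $n=2$, a neighborhood of the pole is a half-infinite cylinder. In a suitable coordinate $z=e^{2\pi i w}$ we have $q=a^2dw^2$, and the horizontal leaves are the lines at angle $\theta=-\arg a$ (mod $\pi$) in the upper half of the $w$-plane. The angle $\theta\in[0,\pi)$ is the \emph{asymptotic direction}. A loop around the pole has transverse measure $|a|\sin\theta$ for the horizontal foliation, and $|a\cos\theta|$ for the vertical one.

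Let $\widehat S$ be the compact surface obtained by blowing up the $i$-th puncture to its circle of directions $C_i$. A fixed framing at the puncture parametrizes $C_i$ by angle. An oriented topological coordinate $z$ centered at the puncture is \emph{framed} if $\arg z$ extends continuously to $C_i$ as this angle. An isotopy of $\widehat S$ is \emph{admissible} if it fixes $C_i$ pointwise whenever $n_i>2$.

\begin{defn}
We consider measured foliations on $S$ with finitely many singular points, each with at least three prongs. Near the $i$-th puncture, in some framed coordinate, the foliation is required to be the horizontal foliation at a pole of order $n_i$, with prescribed asymptotic directions. The space $\MF$ consists of such foliations up to Whitehead moves and admissible isotopy.

The space $\Q$ consists of complex structures on $S$ together with a holomorphic quadratic differential that has a pole of order $n_i$ in a framed conformal coordinate at the $i$-th puncture, up to admissible isotopy.
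\end{defn}

Thus a twist is recorded at each pole of higher order, and none at a pole of order two, as in the parametrization in \cite[\S2.3]{DGT}. See also the remark at the end of \S4.

\subsection{Compatible pairs}
\begin{defn}\label{compat}
Let $\tau_H$ and $\tau_V$ be the transverse measures, for $\cH$ and $\cV$, of the class of a loop around a puncture. The pair is \emph{compatible} if at each puncture:
\begin{itemize}
\item[(C1)] The asymptotic directions are opposite. For $n_i>2$, this means that those of $\cV$ lie midway between those of $\cH$. For $n_i=2$, it means that they are $\theta$ for $\cH$ and $\theta+\pi/2$ (mod $\pi$) for $\cV$.
\item[(C2)] $\tau_H$ and $\tau_V$ are not both zero.
\item[(C3)] If $n_i=2$ and both are positive, then $\tau_H/\tau_V=|\tan\theta|$.
\end{itemize}
The pair is \emph{transverse} if it has representatives that are transverse away from their singular points.
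\end{defn}

A leaf is \emph{regular} if it meets no singular point. A \emph{ray} is a half-leaf that tends to a pole. In the upper half-plane covering a neighborhood of the pole, an $\cH$-ray and a $\cV$-ray are eventually disjoint by (C1), so one of them ends up to the right of the other. At a double pole with $\theta\neq 0,\pi/2$, it is the $\cH$-ray exactly when $\theta<\pi/2$.

\subsection{Standard facts}
Give $\widehat S$ a hyperbolic metric with geodesic boundary, and let $D$ be the closure of its universal cover in the closed Poincar\'e disk. Then $D$ is a closed disk whose interior is the universal cover $\widetilde S$ of $S$. Its boundary consists of the limit set and the lifts of the circles $C_i$. We call these lifts \emph{boundary lines}; their closures are disjoint. We use the following facts from surface topology, the last two only in \S5.

\begin{itemize}
\item[(T1)] A homeomorphism of $S$ with a lift that commutes with the deck group preserves orientation. If it extends to $\widehat S$, and that lift fixes pointwise the boundary lines over the poles of higher order, then it is admissibly isotopic to the identity (see \cite[\S1.4]{FM}).
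\item[(T2)] Slit a measured foliation open along finitely many compact leaf segments, and collapse the resulting holes onto any spines ending at their cusps. The result is equivalent to the original foliation (see \cite[\S5.4]{FLP} and \cite{Hat}).
\item[(T3)] Consider a measured foliation on a compact surface whose boundary is made of leaf segments and transversals. In the universal cover, a regular leaf meets a transversal at most once. Moreover, the leaf segments joining two given transversals, one of them compact, stay in a compact set. (These are the Euler-Poincar\'e formula and the Stability Lemma of \cite[\S\S5.1--5.2]{FLP}, applied after doubling.)
\end{itemize}

By a \emph{flat surface} we mean a surface with charts to $\C$ that differ by maps $z\mapsto\pm z+c$, away from finitely many cone points of angle at least $2\pi$. It carries a complex structure and the holomorphic differential $dz^2$. If it is complete, its universal cover is CAT(0), and regular leaves lift to geodesic lines.

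On that cover let $d$ be the distance, and let $d_H(a,b)$ and $d_V(a,b)$ be the infima of the two transverse measures of paths from $a$ to $b$. A geodesic segment crosses a regular leaf at most once, so each leaf that it crosses separates its endpoints. Hence geodesics realize both $d_H$ and $d_V$, and
\begin{equation}\label{l1}
d\leq d_H+d_V\leq\sqrt2\,d.
\end{equation}

\section{The ends of a complete flat surface}

\begin{lem}[Huber, MacLane-Voss]\label{pole}
Let $(X,q)$ be a complete flat surface homeomorphic to $S$. Then each end of $X$ is conformally a puncture, at which $q$ is meromorphic.
\end{lem}

\begin{proof}
Identify a neighborhood of the end, free of zeroes, with $\{1<|\zeta|<R\}$, where $R\leq\infty$ and the end is at $|\zeta|=R$. By Laurent expansion,
\[
q=\zeta^m e^{2g_1+2g_2}\,d\zeta^2,
\]
where $g_1$ is holomorphic on $\{|\zeta|<R\}$ and $g_2$ is holomorphic on $\{|\zeta|>1\}\cup\{\infty\}$. Choose an integer $N\geq\max(0,m/2)$. The metric $|\zeta^Ne^{g_1}d\zeta|$ on the disk $\{|\zeta|<R\}$ dominates a multiple of $|q|^{1/2}$ near the end, so it is complete. It is flat apart from a cone angle $2\pi(N+1)$ at $0$. As the disk is simply connected, it is isometric to the cone $(\C,|t^Ndt|)$ by a conformal map fixing $0$. Thus $R=\infty$, the map is linear, and $g_1$ is constant.
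\end{proof}

The next proposition takes care of the marking in both existence proofs.

\begin{prop}\label{mark}
Let $\cH,\cV$ be compatible, and let $(X,q)$ be a complete flat surface. Let $f_H,f_V:S\to X$ be homotopic orientation-preserving homeomorphisms that carry $\cH$ to the horizontal foliation and $\cV$ to the vertical foliation respectively. Lift them by lifting the homotopy, and suppose that
\begin{itemize}
\item[$(\ast)$] for an $\cH$-ray $h$ and a $\cV$-ray $v$ at the same lifted pole, $f_H(h)$ and $f_V(v)$ end up in the same left-to-right order as $h$ and $v$.
\end{itemize}
Then $(X,q)$, suitably marked, is an element of $\Q$ that realizes $(\cH,\cV)$.
\end{prop}

\begin{proof}
By Lemma \ref{pole}, $q$ is meromorphic. Its order at a puncture is determined by the index of the horizontal foliation, so it has a pole of order $n_i$ at the $i$-th puncture. At a double pole, $\tau_H$ and $\tau_V$ determine the asymptotic direction of $q$ up to the reflection $\theta\mapsto\pi-\theta$. By (C3) and $(\ast)$, this direction is the prescribed one.

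We now slide $f_H$ along leaves near each pole so that it extends to the blow-ups. At a double pole, $f_H$ matches two linear foliations of the same slope. It can therefore be slid to a translation of $w$, composed with a rescaling of $\operatorname{Im}w$ if the leaves are closed.

At a pole of order $n>2$, use the horizontal half-strips and half-planes of the differential that defines $\cH$ there. Make $f_H$ isometric on each leaf of each half-strip. On each half-plane give it the form $(x,y)\mapsto(\varphi(x),y)$ in natural coordinates, where $\varphi$ is determined by the values on the boundary. The new map is joined to the old one by linear interpolation along leaves. On each piece it is within bounded distance of a translation. Since both natural coordinates are asymptotic to multiples of $z^{1-n/2}$, the ratio $f_H(z)/z$ has a non-zero limit at the pole.

Thus $f_H$ extends to $\widehat S$ and preserves angles on each $C_i$. Do the same for $f_V$. On a boundary line over a pole of order $n>2$, the asymptotic directions of the two foliations alternate with spacing $\pi/(n-2)$, both for $S$ and for $X$. By $(\ast)$, the isometries that $f_H$ and $f_V$ induce on this line coincide. By (T1), $f_H$ and $f_V$ define the same marking.
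\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Existence}
Choose transverse representatives. Away from the singular points, the transverse measures give oriented charts $x+iy$ in which $\cH=|dy|$ and $\cV=|dx|$. These charts differ by maps $z\mapsto\pm z+c$.

Let $p$ be a singular point of either foliation. On the double cover of a small disk branched at $p$, the functions $x$ and $y$ are single-valued and continuous, and we may take them to vanish at $p$. Away from $p$, the map $x+iy$ is a local homeomorphism. It is also non-zero there, since $y$ vanishes only on the prongs of $\cH$, along which $x$ is strictly monotone. It therefore restricts to a finite covering of a small punctured disk about $0$. So $p$ is a cone point, whose angle is $\pi$ times the number of prongs of $\cH$. Thus $S$ is a flat surface. By Proposition \ref{mark}, with $f_H=f_V=\mathrm{id}$, it remains to prove that it is complete.

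First, \emph{every ray has infinite length}. By symmetry consider an $\cH$-ray, whose length is its $\cV$-measure. At a pole of higher order, it tends to a direction midway between two asymptotic directions of $\cV$. The imaginary part of the natural coordinate defining $\cV$ is therefore unbounded along it.

At a double pole, $\sin\theta>0$ because an $\cH$-ray exists. In the coordinate $w=u+it$ defining $\cV$, the measure of $\cV$ is a multiple of $|d(u\cos\theta+t\sin\theta)|$. In the coordinate defining $\cH$ the ray is a line at angle $\theta$, and the real parts of the two coordinates differ by a bounded amount, as both are framed. Hence $u\cos\theta$ is bounded below along the ray, while $t\to\infty$. So its length is again infinite.

It follows that a leaf can be continued for any length unless it hits a cone point. Choose $\epsilon>0$ so that the closed $3\epsilon$-balls about the cone points are compact. From a point farther than $2\epsilon$ from the cone points, move vertically and then horizontally, each time by at most $\epsilon$. This defines an isometric immersion of a closed square, whose image contains the closed $\epsilon$-ball about the point. Hence all closed $\epsilon$-balls are compact, and the metric is complete. \qed

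\subsection{Uniqueness}

\begin{lem}\label{link}
Let $q\in\Q$. Each half of a regular leaf in $\widetilde S$ converges to a point of $\partial D$. A regular horizontal leaf $h$ and a regular vertical leaf $v$ meet if and only if their endpoints are linked, that is, are distinct and alternate on $\partial D$. They then meet exactly once.
\end{lem}

\begin{proof}
By \S2.1, a half-leaf is either a ray or lies over a compact subset of $S$. A ray converges to a point of a boundary line or, if it spirals, to an endpoint of one. Over a compact subset of $S$, flat and hyperbolic distances are comparable up to multiplicative and additive constants. So a half-leaf of the second kind is a hyperbolic quasi-geodesic, and converges to a point of the limit set. By the Morse lemma \cite[III.H.1.7]{BH}, two flat geodesic half-lines that lie over a compact set and have the same limit stay a bounded distance apart.

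Leaves with linked endpoints meet. Conversely, suppose that $h$ and $v$ meet. Being geodesics, they cross exactly once, so it suffices to show that they have no common endpoint. Parametrize a half of each by arclength from the crossing point. They are orthogonal there, so CAT(0) comparison gives
\begin{equation}\label{div}
d(h(t),v(t))\geq\sqrt2\,t.
\end{equation}
Suppose that these halves have the same limit $\xi$. They are not both rays, since horizontal and vertical rays at a pole have different asymptotic directions or spiral in opposite senses. They do not both lie over a compact set, by \eqref{div}.

So one of them, say $h$, lies over a compact set, and $v$ spirals into a double pole. A closed geodesic of the cylinder at that pole has a lift $c$ tending to $\xi$. Then $h$ stays a bounded distance from $c$, while $v$ makes an acute angle $\alpha$ with $c$ in a flat half-plane. Hence $d(h(t),v(t))\leq 2t\sin(\alpha/2)+O(1)$, contradicting \eqref{div}.
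\end{proof}

The following completes the proof of Theorem \ref{main}.

\begin{prop}\label{unique}
If $q,q'\in\Q$ have equivalent horizontal foliations and equivalent vertical foliations, then $q=q'$.
\end{prop}

\begin{proof}
The equivalences give equivariant bijections $h\mapsto h'$ and $v\mapsto v'$ between regular leaves in $\widetilde S$, preserving the transverse distance between leaves. They also preserve endpoints, except that an endpoint on a boundary line over a double pole may slide within that line. Such a line contains endpoints of only one of the two foliations, so linking is preserved. By Lemma \ref{link}, $h$ meets $v$ if and only if $h'$ meets $v'$. Define
\[
\Phi(h\cap v)=h'\cap v'.
\]
This is an equivariant bijection between dense subsets of $\widetilde S$, and it carries $d_H,d_V$ for $q$ to $d_H,d_V$ for $q'$. By \eqref{l1} and completeness, it extends to an equivariant homeomorphism of $\widetilde S$ with the same property.

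In natural coordinates away from the zeroes, $\Phi$ preserves $|x_1-x_2|$ and $|y_1-y_2|$ for nearby points. It preserves orientation by (T1), so it has the form $z\mapsto\pm z+c$. Hence it descends to a biholomorphism taking $q$ to $q'$. This extends over the punctures, and so $\Phi$ acts on each boundary line by a translation. Over a pole of higher order the translation is trivial, because $h$ and $h'$ have the same endpoints there. By (T1), $q=q'$ in $\Q$.
\end{proof}

\noindent\textit{Remark.} At a double pole where the leaves spiral, a twist can be undone by sliding along leaves, so neither foliation detects it. If $\theta\in\{0,\pi/2\}$, one may also require isotopies to fix $C_i$, and the theorem still holds. In Proposition \ref{mark}, slide along the closed leaves until $f_H$ and $f_V$ agree on the boundary line. In Proposition \ref{unique}, use the endpoints of the radial leaves.

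\section{Proof of Theorem \ref{second}}

Uniqueness is Proposition \ref{unique}. To see that filling is necessary, cut off the poles of $q$ along the polygons of \S2.1 and along closed geodesics of the cylinders. This leaves a compact, locally convex subsurface, which contains a closed geodesic in each non-trivial class $\gamma$. The lengths of these geodesics have a positive lower bound. By \S2.3 each realizes both $i(\cH,\gamma)$ and $i(\cV,\gamma)$, and \eqref{fill} follows from \eqref{l1}.

\subsubsection*{Outline} Now let $\cH,\cV$ be compatible and satisfy \eqref{fill}. We slit both foliations into bands, and move the bands so that two leaves cross at most once in the universal cover. The crossings of the bands are Euclidean rectangles, which we glue to standard ends.

\subsection{Bands}
Truncate each foliation along a polygon as in \S2.1 at each pole of higher order, and along a circle $\operatorname{Im}w=\mathrm{const}$ at each double pole. After an isotopy, the two truncated surfaces are the same compact surface $P$, and the sides of each polygon are crossed alternately by $\cH$ and $\cV$. Rotate $\cV$ in a collar so that, in the universal cover, these sides occur in the same order as the asymptotic directions to which they lead.

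Cut $P$ along disjoint arcs into a single disk $\Delta$. The lifted arcs divide the universal cover $\widetilde P$ into copies of $\Delta$, called \emph{tiles}, which are arranged in a tree. Isotope each foliation so that every arc is a finite union of transversals. Slit it along the leaf segments in $\Delta$ through the singular points, the endpoints of these transversals and the corners of $P$. What remains of it in $\Delta$ is a finite set of \emph{bands} of parallel leaf segments. The part outside $P$ stays attached. We shall only slit further and apply isotopies, so by (T2) the two classes do not change.

A \emph{detour} is a leaf segment in $\widetilde P$ that runs from a lifted arc $e$ either back to $e$, or to a component of $\partial\widetilde P$ that lies at a double pole and contains an end of $e$.

\begin{lem}\label{tight}
The bands of each foliation can be slit and isotoped so that there are no detours.
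\end{lem}

\begin{proof}
By (T3), the number of crossings of a detour with the lifted arcs is bounded. Call a band \emph{bad} if its leaf segments are detours. Since the tiles form a tree, every detour runs through a bad band.

A bad band attached to an arc $e$ cuts off a bigon or a triangle from $\Delta$, and this contains only bad bands. So all the bad bands on a given side of $e$ can be pushed across $e$, sliding their ends along $\partial P$ in the case of a triangle. This deletes crossings with the arcs and creates none. Do this once for each side of each arc. Every detour then disappears or loses a crossing, so finitely many such rounds remove them all.
\end{proof}

We make two further adjustments at the double poles. From now on we describe a double pole with $\theta\leq\pi/2$; the other case is its mirror image. Left and right are as seen when facing the pole.
\begin{itemize}
\item[(A1)] A band may run beside an arc whose ends are both at double poles. No leaf of the same foliation then crosses the arc, so the band can be moved to either side of it. For each arc, move all such bands of both foliations to the same side.
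\item[(A2)] The ends of the arcs divide the boundary circle into intervals. In each interval, slide the ends of the $\cV$-bands into the left half and those of the $\cH$-bands into the right half.
\end{itemize}
The \emph{sides} of $\Delta$ are the two copies of each arc, these half-intervals, and the pieces into which the arcs cut the sides of the polygons. A side on $\partial P$ is used by at most one of the foliations.

\subsection{Minimal position}

\begin{lem}\label{once}
The bands can be slit and isotoped, without changing the sides crossed by any leaf, so that an $\cH$-leaf and a $\cV$-leaf cross at most once in $\widetilde P$. Moreover, the two foliations then meet each arc in disjoint intervals, and an $\cH$-band and a $\cV$-band either are disjoint or cross in one rectangle.
\end{lem}

\begin{proof}
We first find an $N$ such that an $\cH$-leaf and a $\cV$-leaf cross fewer than $N$ common lifted arcs. For each foliation, divide each arc into finitely many intervals of measure less than $\delta/2$. If two leaves cross enough common lifted arcs, then there are two of these, $e$ and $\gamma e$ with $\gamma\neq1$, at which the $\cH$-leaf uses the same interval and so does the $\cV$-leaf. Closing up each leaf segment along its interval gives $i(\cH,\gamma)<\delta/2$ and $i(\cV,\gamma)<\delta/2$, contrary to \eqref{fill}.

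Choose a transverse orientation of each arc. For a regular leaf of either foliation that crosses a lifted arc $e$, let $s_1,s_2,\dots$ be the sides it meets after $e$, and let $s_{-1},s_{-2},\dots$ be those it meets going backwards from $e$. Its \emph{word} at $e$ is
\[
(s_1,s_{-1},s_2,s_{-2},\dots,s_N,s_{-N}),
\]
with blank entries once the leaf has reached $\partial\widetilde P$. There are finitely many words, and by the choice of $N$ no word belongs to both foliations.

At the first entry where two words differ, the leaves exit a common tile through different sides. Order the words as two disjoint paths from $e$ to these exits would be ordered along $e$. This is a lexicographic order, so it is a total order. Leaves of one foliation are disjoint, so they already occur along $e$ in the order of their words. In particular, the leaves with a given word form an interval, which we call a \emph{block}.

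Slit between the blocks, and slide them along each arc until the blocks of both foliations are disjoint and in the order of their words. Subdivide the bands so that each end on an arc lies in one block. Regard $\Delta$ as a round disk, and redraw each band as a family of straight chords. For each foliation this is an isotopy, since the order of its own leaves has not changed. The second assertion of the lemma now holds.

Let $h$ and $v$ be leaves of the two foliations. If they share at most one tile, they cross at most once. Otherwise they share consecutive tiles $\Delta_0,\dots,\Delta_m$, separated by arcs $e_1,\dots,e_m$ with $m<N$. They enter $\Delta_0$ through different sides and leave $\Delta_m$ through different sides. Their left-to-right order on $e_j$ is decided by the nearer of these two divergences. It is the order in which they enter $\Delta_0$ if $j<(m+1)/2$, and the order in which they leave $\Delta_m$ if $j>(m+1)/2$. In case of equality it is one of these two. So the order changes at most once between entry and exit, and two chords cross only when the order changes.
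\end{proof}

\subsection{Gluing}

\subsubsection*{The ends}
At a pole of higher order, give each side of the polygon a length equal to its transverse measure. Declare it vertical if it is crossed by $\cH$, and horizontal otherwise. Form a flat end from a half-strip on each side and a quadrant at each corner. Leaves coming from $P$ do not cross each other in this end.

At a double pole, follow a lift of the boundary circle from left to right and draw a staircase in the plane. Take a step to the right for each side used by $\cV$, and a step down for each side used by $\cH$, of length the total width of the bands ending there. The staircase has a non-zero period by (C2). The flat end is the region above and to the right of it, modulo this period. Here an $\cH$-ray ends up to the right of a $\cV$-ray, and crosses it only if it starts to the left of it.

In both cases the two foliations of the end are copies of the parts of $\cH$ and $\cV$ outside $P$, up to slitting. So we may use the end to continue both systems of bands.

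\smallskip
\noindent\textit{Claim. With the ends attached, an $\cH$-leaf $h$ and a $\cV$-leaf $v$ still cross at most once in the universal cover.}

\noindent\textit{Proof of claim.} A leaf that misses $\widetilde P$ is a straight line in a lifted end. The rays from $\widetilde P$ that it crosses all issue from one lifted side of a polygon or one lifted boundary circle, and the claim follows from (T3).

Suppose that both leaves meet $\widetilde P$. By Lemma \ref{once}, we may assume that they cross in a lifted end, necessarily at a double pole. Then $h$ enters this end to the left of $v$. By (A2), some lifted arc $e$ ends between them. By Lemma \ref{tight} neither leaf crosses $e$, so $e$ separates them in $\widetilde P$. They could thus cross again only in the end at the other extremity of $e$, and only if that too is at a double pole. Having no detours, they would then run beside $e$ on opposite sides of it, which (A1) excludes. \qed

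\subsubsection*{The flat surface}
Each crossing of an $\cH$-band with a $\cV$-band is a Euclidean rectangle, whose height and width are the transverse measures of the two bands. Call these rectangles and the $k$ ends the \emph{pieces}.

A leaf crosses boundedly many arcs between consecutive pieces. Otherwise it would return to a subinterval of a block, of measure less than $\delta$, without meeting the other foliation, and closing it up would contradict \eqref{fill}. So the leaf segments between pieces form finitely many \emph{strips} of parallel segments, which we slit apart. Each strip joins two vertical or two horizontal boundary intervals of pieces, of equal length. These intervals cover the boundaries of the pieces.

Each complementary region of the pieces and strips is a disk. Indeed, a simple loop in such a region has measure zero for both foliations, so by \eqref{fill} it bounds a disk in $S$. If this disk were not contained in the region, it would contain an entire leaf. That is impossible, since by Lemma \ref{tight} a lifted leaf either reaches an end or visits infinitely many tiles.

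Thus the pieces, strips and complementary regions are the thickened vertices, edges and faces of a cell decomposition of the closed surface, with a vertex at each puncture. Pass to the dual decomposition, by collapsing each strip along its leaves to an interval and each complementary region to a point. This gives a surface $X$ homeomorphic to $S$, glued from the pieces by maps $z\mapsto\pm z+c$. It is complete, as there are finitely many pieces, each complete.

The cone angles of $X$ are positive multiples of $\pi$. Near a point of angle $\pi$, a horizontal leaf and a vertical leaf would cross twice, contrary to the Claim. So $X$ is a complete flat surface.

Finally, the holes of the slit foliation $\cH$ consist of the complementary regions and the $\cV$-strips, and the collapse takes them onto spines. By (T2), there is a homeomorphism $f_H:S\to X$, homotopic to the collapse, that carries a representative of $\cH$ to the horizontal foliation. In the same way we obtain $f_V$. Condition $(\ast)$ holds at the poles of higher order by the matching of sides in \S5.1, and at the double poles by the choice of staircase. Proposition \ref{mark} now completes the proof of Theorem \ref{second}. \qed

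\end{document}
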